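\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cj}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\zz}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
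\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Quantitative Concatenation Theorems of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tao and Ziegler showed that a function which is anti-uniform of order $d_1$ in one direction, and of order $d_2$ in another, is anti-uniform of order $d_1+d_2-1$ in the two directions jointly. Their proof gives no bounds, and the quantitative substitutes found since then increase the order. We prove concatenation theorems that are quantitative and keep the optimal order. For dual functions, and for the control of an average of local Gowers norms by a global one, our bounds are polynomial. For the original statement we lose a single exponential, whatever the orders. The results hold for box norms as well as uniformity norms, and along arbitrary sets of small doubling.
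\end{abstract}

\section{Introduction}

\subsection{Concatenation and its cost}

Write $e(t)=e^{2\pi it}$, and consider the function $f(x,y)=e(x^{d_1-1}y^{d_2-1}/p)$ on $\F_p^2$. Its Gowers $U^{d_1}$ norm on each horizontal line is $1$, as is its $U^{d_2}$ norm on each vertical line. On the whole plane its $U^{d_1+d_2-1}$ norm is $1$, while its $U^{d_1+d_2-2}$ norm tends to zero as $p\to\infty$. So when structures of orders $d_1$ and $d_2$ in two directions are combined, the best order one can hope for is $d_1+d_2-1$.

Tao and Ziegler \cite{tz} proved that this order is attained for a very weak notion of structure, namely \emph{anti-uniformity}: being nearly orthogonal to all bounded functions of small Gowers norm. They deduced that an average of $U^d$ norms along progressions $Q_i$ is controlled by $U^{2d-1}$ norms along the sums $Q_i+Q_j$, and used results of this type to count polynomial patterns in the primes \cite{tz2}. Their proofs pass through an ultraproduct and supply no bounds.

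For averages of norms, versions with polynomial bounds have since been found, first by Peluse and Prendiville \cite{pp} and Peluse \cite{peluse}, and then in greater generality by Kuca \cite{kuca} and by Kravitz, Kuca and Leng \cite{kkl}; see also \cite{gs,dkkst1}. These arguments increase the order. For instance, the concatenation of pairs of subgroups in \cite[\S2.2]{kuca} turns norms of order $d$ into norms of order $2^{d-1}(2^d-1)$, and the loss of order relative to \cite{tz} is pointed out after \cite[Theorem 3.5]{peluse}. On the qualitative side, a relative concatenation theorem for characteristic factors appears in \cite{dkkst2}. We know of no earlier bound for the theorem of \cite{tz} on anti-uniform functions itself.

In this paper we show that one can have the optimal order and good bounds at the same time.

\subsection{Concatenation for dual functions}

Throughout, $G$ is an additive group acting on a probability space $(X,\mu)$ by measure-preserving maps $T^h$, and $T^hf=f\circ T^{-h}$. A function is \emph{$1$-bounded} if it lies in the closed unit ball of $L^\infty(X)$. A \emph{direction} is a finite non-empty multiset in $G$. Sums, differences and averages of directions count multiplicity.

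\begin{definition}[Dual functions and anti-uniformity]
Let $\bQ=(Q_1,\dots,Q_d)$ be a list of directions, and let $\Cj$ denote complex conjugation. The \emph{dual function} along $\bQ$ with \emph{entries} $f_\omega\in L^\infty(X)$, $\omega\in\{0,1\}^d\setminus\{0\}$, is
\[
\D_\bQ(f_\omega)\coloneqq\E_{h_1\in Q_1-Q_1,\dots,h_d\in Q_d-Q_d}\prod_{\omega\ne0}\Cj^{|\omega|-1}T^{\omega\cdot h}f_\omega .
\]
We write $\D_\bQ f$ if all the entries equal $f$. The \emph{Gowers box norm} is given by $\|f\|_\bQ^{2^d}\coloneqq\langle f,\D_\bQ f\rangle$. For the list $Q^{[d]}$ consisting of $d$ copies of $Q$, it is the \emph{uniformity norm} $\|f\|_{U^d_Q}$. Given $M,A\ge1$, a $1$-bounded function $f$ is \emph{$(M,A)$-anti-uniform along $\bQ$} if
\[
|\langle f,g\rangle|\le M\|g\|_\bQ^{1/A}\qquad\text{for all $1$-bounded }g.
\]
\end{definition}

For example, a dual function along $\bQ$ with $1$-bounded entries is $(1,1)$-anti-uniform along $\bQ$. We place only a doubling condition on the directions.

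\begin{definition}[Regular directions]
Let $p_Q(t)$ be the probability that a random element of $Q$ equals $t$. We write $P\preceq_KQ$ if
\[
\sum_{t\in G}\max_{s\in P}p_Q(t+s)\le K,
\]
and call $Q$ \emph{$K$-regular} if $Q-Q\preceq_KQ$. For lists, both notions are applied entry by entry.
\end{definition}

If $Q$ has no repeated elements, $P\preceq_KQ$ says that $Q-P$ has at most $K|Q|$ distinct elements. Thus a finite subgroup is $1$-regular, and a set of doubling constant $K$ is $K^3$-regular by the Pl\"unnecke--Ruzsa inequality \cite{tv}. The directions in \cite{tz} are the coset progressions $Q=H+\{\sum_{j\le r}n_jv_j:|n_j|\le N_j\}$, with $H$ a finite subgroup. These are $3^r$-regular (Lemma \ref{absorb}).

We treat uniformity norms and box norms together. In the \emph{uniformity case} all lists are constant, and the concatenation of two lists is
\[
Q^{[d_1]}*R^{[d_2]}\coloneqq(Q+R)^{[d_1+d_2-1]}.
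\]
In the \emph{box case} the lists are arbitrary, and
\[
(Q_i)_{i\le d_1}*(R_j)_{j\le d_2}\coloneqq(Q_i+R_j)_{i\le d_1,\,j\le d_2},
\]
ordered lexicographically. These are the orders obtained in \cite{tz}. \emph{Each statement involving $*$ is asserted in both cases.} Our first main result is the following.

\begin{theorem}[Concatenation theorem for dual functions]\label{main}
Let $M\ge2$ and $A\ge1$, and let $\bQ,\bR$ be $M$-regular lists of lengths $d_1\ge1$ and $d_2\ge2$. If the functions $f_\omega$ are $(M,A)$-anti-uniform along $\bR$, then $\D_\bQ(f_\omega)$ is $(M,C)$-anti-uniform along $\bQ*\bR$, where $C$ depends only on $d_1,d_2,A$.

In particular, if $f$ is $(M,A)$-anti-uniform along $\bR$, then
\[
\|f\|_\bQ^{2^{d_1}}\le M\|f\|_{\bQ*\bR}^{1/C}.
\]
\end{theorem}

The opening example, which is its own dual function in each of the two directions, shows that the order $d_1+d_2-1$ cannot be lowered. We prove Theorem \ref{main} in Section \ref{main-sec}, after some preparation in Section \ref{alg-sec}. No inverse theorem is used.

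\subsection{Concatenation of anti-uniformity}

From Theorem \ref{main} we obtain an effective form of the two main combinatorial theorems of \cite{tz}. Anti-uniformity has to be assumed at only one scale.

\begin{theorem}[Effective concatenation of anti-uniformity]\label{effective}
Let $K\ge2$, and let $\bQ,\bR$ be $K$-regular lists of lengths $d_1,d_2\ge2$. Let $0<\alpha\le1$ and $\delta>0$. Suppose that $f$ is $1$-bounded and that
\begin{itemize}
\item[(i)] $|\langle f,g\rangle|\le\delta$ for all $1$-bounded $g$ with $\|g\|_\bQ\le\alpha$;
\item[(ii)] $|\langle f,g\rangle|\le\delta$ for all $1$-bounded $g$ with $\|g\|_\bR\le\alpha$.
\end{itemize}
Then, for all $1$-bounded $g$,
\[
|\langle f,g\rangle|\le4\sqrt\delta+\exp\big((K/\alpha)^C\big)\,\|g\|_{\bQ*\bR}^{1/C},
\]
where $C$ depends only on $d_1,d_2$.
\end{theorem}

For comparison we recall the formulation in \cite[\S1.3]{tz}. If $Q$ is a coset progression, let $\eps Q$ be the result of replacing each $N_j$ by $\eps N_j$. Let $\|f\|_{(U^d_Q)^*,\eps}$ be the supremum of $|\langle f,g\rangle|$ over $1$-bounded $g$ with $\|g\|_{U^d_{\eps Q}}\le\eps$. Tao and Ziegler show that if the functions $c_1,c_2$ below tend to zero with $\eps$, then the left-hand side of \eqref{rate} does too, at an unspecified rate.

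\begin{corollary}\label{tz-cor}
Let $Q_1,Q_2$ be coset progressions of rank at most $r$, and let $d_1,d_2\ge2$. Suppose that $f$ is $1$-bounded and that $\|f\|_{(U^{d_i}_{Q_i})^*,\eps}\le c_i(\eps)$ for $i=1,2$ and all $\eps>0$. Then for some $c=c(d_1,d_2)>0$ and all $0<\eps\le1/3$,
\begin{equation}\label{rate}
\|f\|_{(U^{d_1+d_2-1}_{Q_1+Q_2})^*,\eps}\le4\max_{i=1,2}c_i\big((\log\tfrac1\eps)^{-c}\big)^{1/2}+O_{d_1,d_2,r}(\eps^c).
\end{equation}
The same bound holds for box norms, with order $d_1d_2$.
\end{corollary}

These results are proved in Section \ref{sample-sec}. Theorem \ref{effective} involves no dilation of the directions, a possibility raised in \cite[\S1.3]{tz}.

\subsection{From local to global uniformity}

In applications one usually has a large average of norms along small directions $Q_i$, and knows that a typical sum of $k$ of these directions fills out some fixed large direction. In this situation we get polynomial bounds together with the optimal order.

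\begin{theorem}[Global control of averaged norms]\label{global}
For all $d\ge2$ and $k\ge1$ there is a constant $C$ with the following property. Let $K,K'\ge2$ and $0<\delta\le1$. Let $(\bQ_i)_{i\in I}$ be a finite non-empty family of $K$-regular lists of length $d$, and let $\bL$ be a $K'$-regular list such that
\begin{equation}\label{fill}
\bL\preceq_{K'}\bQ_{i_1}*\dots*\bQ_{i_k}
\end{equation}
for all but a proportion at most $(\delta/K)^C$ of $(i_1,\dots,i_k)\in I^k$. Then for every $1$-bounded $f$,
\[
\E_{i\in I}\|f\|_{\bQ_i}\ge\delta\quad\Longrightarrow\quad\|f\|_\bL\ge\Big(\frac{\delta}{KK'}\Big)^C .
\]
\end{theorem}

The list $\bL$ has length $k(d-1)+1$ in the uniformity case and $d^k$ in the box case. We deduce the theorem in Section \ref{global-sec} from Proposition \ref{tree}, which has no hypothesis like \eqref{fill}.

\begin{example}
The order $k(d-1)+1$ is optimal for all $k$ and $d$. Let $X=G$ be the group of tuples $(Z_1,\dots,Z_{d-1})$ of $k\times k$ matrices over $\F_p$. For $v\in\F_p^k$, let $H_v$ be the subgroup on which all columns are multiples of $v$, and put $f=e(\det Z_1\cdots\det Z_{d-1}/p)$. Each determinant is affine on the cosets of $H_v$, so $\|f\|_{U^d_{H_v}}=1$. Also $H_{v_1}+\dots+H_{v_k}=G$ for all but a proportion $O_k(1/p)$ of tuples. But the phase of $f$ has degree $k(d-1)$, so $\|f\|_{U_G^{k(d-1)}}\to0$ as $p\to\infty$.
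\end{example}

\begin{remark}[What is not proved]
We do not know whether the exponential in Theorem \ref{effective} can be replaced by a polynomial. Nor do we obtain polynomial bounds in the Bessel inequality exactly as it is formulated in \cite[\S1.5]{tz}, where the conclusion is a lower bound for an average over pairs $i,j$ of $U^{2d-1}$ norms along $Q_i+Q_j$. For finite subgroups $H_i$, with no assumption on their sums, what we get instead is
\begin{equation}\label{star}
\E_i\|f\|_{U^d_{H_i}}\ge\delta\quad\Longrightarrow\quad\E_{i,j_1,\dots,j_d}\|f\|_{U^{2d-1}_{(H_i+H_{j_1})\cap\dots\cap(H_i+H_{j_d})}}\ge(\delta/2)^{O_d(1)}
\end{equation}
for $1$-bounded $f$.
\end{remark}

\subsection{An application}

The sample application in \cite{tz} rests on the case $d=2$ of the next statement, in qualitative form. Peluse \cite[Theorem 3.5]{peluse} controlled such averages over the integers with polynomial bounds, by a norm of some larger order $O_d(1)$.

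\begin{corollary}\label{app}
Let $d\ge2$, $N\ge1$ and $H=\lfloor\sqrt N\rfloor$. Let $X=G=\Z/N\Z$, and put $Q_n=\{na:|a|\le H\}$. If $f$ is $1$-bounded and $\E_{1\le n\le H}\|f\|_{U^d_{Q_n}}\ge\delta>0$, then $\|f\|_{U_G^{2d-1}}\ge(\delta/2)^{O_d(1)}$.
\end{corollary}

The short deduction is given in Section \ref{app-sec}.

\section{The algebra of anti-uniform functions}\label{alg-sec}

This section collects quantitative forms of familiar facts; compare \cite[\S\S2, 6]{tz}, and the comparisons between box norms in \cite{peluse,kkl}.

We start with the standard properties of box norms \cite[Appendix B]{gt}. Let $\bQ$ have length $d\ge1$. Then $\|\cdot\|_\bQ$ is a seminorm, invariant under shifts, conjugation and reordering of the list. It depends only on the multisets $Q_i-Q_i$, and it does not decrease when the list is extended. The Cauchy--Schwarz--Gowers inequality states that
\begin{equation}\label{csg}
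|\langle f_0,\D_\bQ(f_\omega)\rangle|\le\prod_{\omega\in\{0,1\}^d}\|f_\omega\|_\bQ.
\end{equation}
By the symmetries of the cube, for any vertex $\omega_0$ the left-hand side equals $|\langle f_{\omega_0},w\rangle|$, where $w$ is a dual function along $\bQ$ whose entries are the other $f_\omega$.

Next, suppose that $y_1,\dots,y_d$ are independent random variables, and that $q_i=q_i(y_i)$ is distributed as a random element of $Q_i$. If $b_i(y)$ is a $1$-bounded function on $X$ that does not depend on $y_i$, then $d$ applications of Cauchy--Schwarz give
\begin{equation}\label{box}
\Big|\E_y\int_XT^{\Sigma q}f\prod_{i=1}^db_i(y)\,d\mu\Big|\le\|f\|_\bQ,\qquad\Sigma q\coloneqq q_1+\dots+q_d.
\end{equation}

Finally, write $\bQ=(Q,\bQ')$. Separating the first coordinate of the cube gives
\begin{equation}\label{rec}
\D_\bQ(f_\omega)=\E_{h\in Q-Q}\,c_h\,T^hf_{(1,0)},\qquad c_h\coloneqq\D_{\bQ'}\big(f_{(0,\omega)}\overline{T^hf_{(1,\omega)}}\big).
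\end{equation}
For the empty list we take the dual function to be $1$ and the norm of $f$ to be $|\int f\,d\mu|$.

\begin{lemma}[Regular directions]\label{absorb}\
\begin{itemize}
\item[(i)] If $P\preceq_KQ$, there are a finitely supported random element $t$ of $G$ and weights $w_t\colon P\to[0,1]$ such that, for every function $F$ on $G$ and every $s\in P$,
\[
\E_{q\in Q}F(q)=K\,\E_t\,w_t(s)F(t+s).
\]
\item[(ii)] If $Q$ is $K$-regular and $Q'$ is $K'$-regular, then $Q\preceq_KQ$ and $Q+Q'$ is $KK'$-regular.
\item[(iii)] A coset progression of rank $r$ is $3^r$-regular.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), give $t$ the law $\lambda$ proportional to $\max_{s\in P}p_Q(t+s)$, and let $w_t(s)=p_Q(t+s)/(K\lambda(t))$. The first claim of (ii) holds because $Q-Q$ contains a translate of $Q$. The second follows from
\[
p_{Q+Q'}(t+s+s')=\sum_up_Q(u+s)\,p_{Q'}(t-u+s').
\]
For (iii), an interval of integers is $3$-regular. Homomorphisms $\phi$ preserve $K$-regularity, since $p_{\phi(Q)}(t+\phi(s))=\sum_{\phi(u)=t}p_Q(u+s)$. Now apply (ii).
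\end{proof}

Let $\B(\bQ)$ be the convex hull of the functions
\begin{equation}\label{test}
\E_{q\in Q_1\times\dots\times Q_d}T^{-\Sigma q}\prod_{i=1}^db_i(q),
\end{equation}
where $b_i(q)$ is a $1$-bounded function on $X$, defined for all $q\in G^d$ and independent of $q_i$. This set contains $1$, and is closed under shifts, conjugation, and multiplication by scalars of modulus at most $1$. It contains all dual functions along $\bQ$ with $1$-bounded entries: write $h_i=q_i'-q_i$, fix $q'$, and assign the entry $f_\omega$ to some $b_i$ with $\omega_i=1$. By \eqref{box},
\begin{equation}\label{test-bound}
|\langle g,D\rangle|\le\|g\|_\bQ\qquad\text{for all }D\in\B(\bQ).
\end{equation}

\begin{lemma}[Products]\label{product}
Let $\bP\preceq_K\bQ$ be lists of length $d\ge2$. If $D\in\B(\bP)$ and $D'\in\B(\bQ)$, then $DD'\in K^d\B(\bP)$. In particular,
\begin{equation}\label{compare}
\|g\|_\bQ^{2^d}\le K^d\|g\|_\bP\qquad\text{for all $1$-bounded }g.
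\end{equation}
\end{lemma}

\begin{proof}
We may assume that $D,D'$ have the form \eqref{test}, with factors $b_i,b_i'$. For each $s\in P_1\times\dots\times P_d$, apply Lemma \ref{absorb}(i) to each coordinate of the average defining $D'$. This gives
\[
DD'=K^d\,\E_t\E_s\,T^{-\Sigma s}\prod_{i=1}^d\Big(w_{i,t_i}(s_i)\,b_i(s)\,T^{-\Sigma t}b_i'(t+s)\Big).
\]
As $d\ge2$, we can move the $i$th weight to a factor with a different index. The $i$th factor is then independent of $s_i$, as required. For \eqref{compare}, take $D=1$ and $D'=\D_\bQ g$, and use \eqref{test-bound}.
\end{proof}

We adopt the following conventions in the rest of this section and in Sections \ref{main-sec} and \ref{global-sec}. There are two parameters, $M\ge2$ and $0<\delta\le1$. All lists have length $O(1)$ and are $M^{O(1)}$-regular. A quantity is \emph{large} if its modulus is at least $(\delta/M)^{O(1)}$, and a function is \emph{anti-uniform} if it is $(M,O(1))$-anti-uniform. Implied constants in conclusions depend only on those in hypotheses. Thus, to prove that a $1$-bounded function $f$ is anti-uniform along $\bQ$, it is enough to show that $\|g\|_\bQ$ is large whenever $g$ is $1$-bounded and $|\langle f,g\rangle|=\delta$.

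\begin{lemma}[Algebra property]\label{algebra}
Let $\bQ$ have length at least $2$.
\begin{itemize}
\item[(i)] If $u$ is anti-uniform along $\bQ$, $g$ is $1$-bounded, and $\|gu\|_\bQ$ is large, then $\|g\|_\bQ$ is large.
\item[(ii)] Anti-uniformity along $\bQ$ is preserved by shifts, conjugation, convex combinations, and products of $O(1)$ factors. In particular, a dual function along any list is anti-uniform along $\bQ$ if its entries are.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $D=\D_\bQ(gu)$. Then $\langle gu,D\rangle=\langle u,\bar gD\rangle$ is large, so $\|\bar gD\|_\bQ$ is large. With $D'=\D_\bQ(\bar gD)$, it follows that $\langle\bar g,\bar DD'\rangle$ is large. Now $\bar DD'\in M^{O(1)}\B(\bQ)$ by Lemma \ref{product}, and we conclude using \eqref{test-bound}.

In (ii) only products need comment. If $u,v$ are anti-uniform and $\langle uv,g\rangle$ is large, then $\|g\bar v\|_\bQ$ is large, and (i) applies.
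\end{proof}

\begin{lemma}[Integration]\label{integrate}
Let $\bQ=(Q,\bQ')$ have length $d\ge2$. Let $v$ be $1$-bounded, and let $c_h$, for $h\in Q-Q$, be anti-uniform along $\bQ'$. (Repeated elements of $Q-Q$ may carry different functions.) Then $\E_{h\in Q-Q}c_hT^hv$ is anti-uniform along $\bQ$.
\end{lemma}

\begin{proof}
Let $g$ be $1$-bounded. The average $\E_h\|g\overline{T^hv}\|_{\bQ'}^{2^{d-1}}$ is an inner product as in \eqref{csg}, with $g$ at half of the vertices and $v$ at the rest. It is therefore at most $\|g\|_\bQ^{2^{d-1}}$. By Jensen's inequality, for some $A=O(1)$,
\[
|\langle\E_hc_hT^hv,g\rangle|\le M\,\E_h\|g\overline{T^hv}\|_{\bQ'}^{1/A}\le M\|g\|_\bQ^{1/A}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main-sec}

As in \cite{tz}, we induct on $d_1+d_2$ and apply the induction hypothesis to the coefficients $c_h$ in \eqref{rec}. The argument of \cite{tz} goes on to approximate anti-uniform functions by combinations of dual functions with structured entries, and we do not know how to do this at polynomial cost. We work only with correlations instead. We first show that a non-negligible function with both structures has a large joint norm. We then weaken the hypothesis in one direction to the largeness of a norm, by repeatedly replacing entries with dual functions. This device comes from the work of Peluse \cite{peluse-ff}, and was named \emph{stashing} by Manners \cite{manners}. Finally we apply the result to an auxiliary function made from the test function $g$.

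\subsection{The base case}

Suppose that $d_1=1$, so that $\bQ=(Q)$ and $\bQ*\bR=(Q+R_j)_{j\le d}$, where $d=d_2$. The operator $\D_\bQ=\E_{h\in Q-Q}T^h$ is linear and self-adjoint. It therefore suffices to show that
\[
\|\D_\bQ g\|_\bR^{2^d}\le M^{d-2}\|g\|_{\bQ*\bR}
\]
for $1$-bounded $g$. The left-hand side is $\langle\D_\bQ g,D\rangle$ for some $D\in\B(\bR)$, so it is an average of expressions
\[
\E_{q_1,q_2\in Q}\,\E_{r\in R_1\times\dots\times R_d}\int_XT^{q_1-q_2+\Sigma r}g\prod_{j=1}^db_j(r)\,d\mu,
\]
with $b_j$ $1$-bounded and independent of $r_j$. For $j=3,\dots,d$ in turn, use Lemma \ref{absorb}(i) with $P=Q-Q$ to replace $q_1$ by $t+q_1-q_j$, where the new $q_1,q_j$ are averaged over $Q$. The expression becomes $M^{d-2}$ times an average of terms
\[
\E_{q\in Q^d}\E_r\,w(q_1,q_3,\dots,q_d)\int_XT^{t+q_1-q_2-\dots-q_d+\Sigma r}g\prod_{j=1}^db_j(r)\,d\mu,
\]
with $t\in G$ and $0\le w\le1$. Absorb $w$ into $b_2$, and apply \eqref{box} with $y_j=(q_j,r_j)$. Each term is bounded by the norm of $g$ along $(R_1+Q,R_2-Q,\dots,R_d-Q)$. This equals $\|g\|_{\bQ*\bR}$, because $R_j-Q$ and $R_j+Q$ have the same difference multiset.

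\subsection{The inductive step}

Now let $d_1,d_2\ge2$, and assume the theorem for smaller values of $d_1+d_2$. Write
\[
\bQ=(Q,\bQ'),\qquad\bR=(R,\bR'),\qquad\bL\coloneqq\bQ*\bR=(Q+R,\bL').
\]
The list $\bL$ is $M^2$-regular, and $\bL'$ has length at least $2$. In both the uniformity case and the box case, $\bL'$ contains each of $\bQ'*\bR$ and $\bR'*\bQ$ as a sublist, up to order. So the induction hypothesis gives:
\begin{itemize}
\item[(a)] a dual function along $\bQ'$ with entries anti-uniform along $\bR$ is anti-uniform along $\bL'$;
\item[(b)] a dual function along $\bR'$ with entries anti-uniform along $\bQ$ is anti-uniform along $\bL'$.
\end{itemize}

\begin{lemma}\label{step1}
If $w$ is anti-uniform along both $\bQ$ and $\bR$, and $\|w\|_{L^2}$ is large, then $\|w\|_\bL$ is large.
\end{lemma}

\begin{proof}
Testing $w$ against itself shows that $\|w\|_\bQ$ is large. Let $v=\D_\bQ w$. Then $\langle w,v\rangle$ is large, and hence so is $\|v\|_{L^2}$. The function $v$ is anti-uniform along $\bQ$, being a dual function, and along $\bR$, by Lemma \ref{algebra}(ii). Testing $v$ against itself, we find that $\|v\|_\bR^{2^{d_2}}=\langle v,\D_\bR v\rangle$ is large.

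By \eqref{rec},
\[
v=\E_{h\in Q-Q}\,c_hT^hw,\qquad\D_\bR v=\E_{k\in R-R}\,c_k'T^kv,
\]
where $c_h=\D_{\bQ'}(w\overline{T^hw})$ and $c'_k=\D_{\bR'}(v\overline{T^kv})$. By Lemma \ref{algebra}(ii) together with (a) and (b), all of these coefficients are anti-uniform along $\bL'$. We have
\[
\langle v,\D_\bR v\rangle=\big\langle w,\ \E_{h,k}\,T^{-h}(\overline{c_h}\,c_k')\cdot T^{k-h}v\big\rangle.
\]
Here $k-h$ runs over the multiset $(Q+R)-(Q+R)$, and $T^{-h}(\overline{c_h}\,c_k')$ is anti-uniform along $\bL'$. By Lemma \ref{integrate}, the second function in the last inner product is anti-uniform along $\bL$. Hence $\|w\|_\bL$ is large.
\end{proof}

\begin{lemma}\label{step2}
If $u$ is anti-uniform along $\bQ$ and $\|u\|_\bR$ is large, then $\|u\|_\bL$ is large.
\end{lemma}

\begin{proof}
Call a tuple $(u_\omega)_{\omega\ne0}$ \emph{good} if its members are anti-uniform along $\bQ$ and $\langle u,\D_\bR(u_\omega)\rangle$ is large. The constant tuple $u_\omega=u$ is good.

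Given a good tuple and a vertex $\omega_0\ne0$, write
\[
|\langle u,\D_\bR(u_\omega)\rangle|=|\langle u_{\omega_0},w\rangle|,
\]
where $w$ is a dual function along $\bR$ whose entries are $u$ and the other $u_\omega$. Then $\|w\|_{L^2}$ is large. Also $w$ is anti-uniform along $\bR$, and along $\bQ$ by Lemma \ref{algebra}(ii). By Lemma \ref{step1}, $\langle\D_\bL w,w\rangle$ is large. Since $\D_\bL w$ is anti-uniform along $\bQ$, replacing $u_{\omega_0}$ by $\D_\bL w$ gives another good tuple. Its member at $\omega_0$ is anti-uniform along $\bL$.

Do this once at each of the $2^{d_2}-1$ non-zero vertices. We reach a good tuple all of whose members are anti-uniform along $\bL$. By Lemma \ref{algebra}(ii) the same is true of $\D_\bR(u_\omega)$, so $\|u\|_\bL$ is large.
\end{proof}

We can now close the induction. Let $f_\omega$ be as in Theorem \ref{main}, and let $g$ be $1$-bounded with $|\langle g,\D_\bQ(f_\omega)\rangle|=\delta>0$. With $c_h$ as in \eqref{rec},
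\[
\langle g,\D_\bQ(f_\omega)\rangle=\langle u,f_{(1,0)}\rangle,\qquad u\coloneqq\E_{h\in Q-Q}T^{-h}(\overline{c_h}\,g).
\]
Since $f_{(1,0)}$ is anti-uniform along $\bR$, the norm $\|u\|_\bR$ is large. The functions $T^{-h}\overline{c_h}$ are dual functions along $\bQ'$ and $Q-Q$ is symmetric, so $u$ is anti-uniform along $\bQ$ by Lemma \ref{integrate}. Thus $\|u\|_\bL$ is large by Lemma \ref{step2}. By the triangle inequality, $\|\overline{c_h}\,g\|_\bL$ is large for some $h$. By (a), $c_h$ is anti-uniform along $\bL'$, and therefore along $\bL$. Lemma \ref{algebra}(i) now shows that $\|g\|_\bL$ is large.

This proves the first assertion of Theorem \ref{main}. The second follows by taking $f_\omega=g=f$.\qed

\section{Localisation by random sampling}\label{sample-sec}

To deduce Theorem \ref{effective} we must approximate the structured part of $f$ by dual functions whose entries are polynomials in shifts of $f$. This is a quantitative form of the localisation step in \cite[\S6]{tz}. What matters is that the degree of these polynomials should be only polynomially large. We achieve this by predicting one entry of a random array of values of $f$ from the others. The idea comes from the Aldous--Hoover theory of exchangeable arrays \cite{aldous}; see \cite{tao-corr} for its connection with hypergraph regularity and \cite{dtv} for finitary versions.

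\begin{proposition}[Localisation]\label{local}
Let $K\ge2$ and $0<\alpha\le1$, let $\bQ$ be a $K$-regular list of length $d\ge2$, and let $f$ be $1$-bounded. There are an integer $n\le(K/\alpha)^{O_d(1)}$ and a $1$-bounded function $F$ such that:
\begin{itemize}
\item[(i)] $\|f-F\|_\bQ\le\alpha$;
\item[(ii)] $\|f-F\|_{L^2}^2\le\langle f-F,f\rangle$;
\item[(iii)] $4^{-n}F$ is a convex combination of dual functions along $\bQ$, each entry of which is a scalar of modulus at most $1$ times a product of at most $2n$ shifts of $\re f$ and $\im f$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose the following independently: a point $x\in X$ with law $\mu$; random elements $h_{i,m}$ of $Q_i-Q_i$, for $1\le i\le d$ and $m\ge0$; and uniformly random points $\theta_\mm$ of the square $[-1,1]^2\subset\C$, for $\mm\in\Z_{\ge0}^d$. Put
\[
h_\mm=\sum_{i=1}^dh_{i,m_i},\qquad f_\mm=(T^{h_\mm}f)(x),\qquad\xi_\mm=\sgn\re(f_\mm-\theta_\mm)+\sqrt{-1}\,\sgn\im(f_\mm-\theta_\mm).
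\]
The average of $\xi_\mm$ over $\theta_\mm$ is $f_\mm$. Let $\mathcal F_N$ be the $\sigma$-algebra generated by the $\xi_\mm$ with $\mm\in\{0,\dots,N\}^d\setminus\{\zz\}$, and let
\[
\Psi_N=\E(f_\zz|\mathcal F_N)=\E(\xi_\zz|\mathcal F_N).
\]
This is a martingale bounded by $1$. So, given an integer $N_0\ge1$, there is $1\le N\le N_0$ with
\begin{equation}\label{mart}
\E|\Psi_{N+1}-\Psi_N|^2\le1/N_0.
\end{equation}
Set $n=(N+1)^d$. For fixed $h$ and $\theta$ we regard $\Psi_N$ as a function of $x$, and we define
\[
F\coloneqq\E_{h,\theta}\,T^{-h_\zz}\Psi_N.
\]
This function is $1$-bounded. Since $f-F=\E_{h,\theta}T^{-h_\zz}(f_\zz-\Psi_N)$, we have
\[
\|f-F\|_{L^2}^2\le\E|f_\zz-\Psi_N|^2=\E(f_\zz-\Psi_N)\overline{f_\zz}=\langle f-F,f\rangle,
\]
which is (ii).

For (iii), note that $\Psi_N$ is a function, bounded by $1$, of fewer than $2n$ signs $\re\xi_\mm,\im\xi_\mm$. Its Fourier--Walsh expansion has at most $4^n$ multilinear monomials, with coefficients of modulus at most $1$. Averaging over $\theta$ replaces the signs by $\re f_\mm,\im f_\mm$. After we apply $T^{-h_\zz}$, a factor with index $\mm$ is the shift of $\re f$ or $\im f$ by
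\[
\sum_{i:\,m_i\ne0}(h_{i,m_i}-h_{i,0}).
\]
Fix the $h_{i,m}$ with $m\ge1$, and group the factors according to the support $\omega\ne0$ of $\mm$. The average over the $h_{i,0}$ is then a dual function of the required form.

It remains to prove (i). Put $\rho=\xi_\zz-\Psi_N$, so that $|\rho|\le3$ and $\langle f-F,D\rangle=\E\,\rho\,\overline{T^{h_\zz}D(x)}$ for any $D$. Let $D$ have the form \eqref{test}. Apply Lemma \ref{absorb}(i) in the $i$th coordinate with $s=h_{i,0}$, and redistribute the weights as in Lemma \ref{product}. This shows that $\overline{T^{h_\zz}D(x)}$ is $K^d$ times an average of products $\beta_1\cdots\beta_d$, where $\beta_i$ is bounded by $1$ and depends only on $x$ and the $h_{j,0}$ with $j\ne i$.

We estimate $\E\rho\beta_1\cdots\beta_d$ by $d$ applications of Cauchy--Schwarz. The $i$th application removes all copies of $\beta_i$, and duplicates $h_{i,0}$ together with every $\theta_\mm$ present that has $m_i=0$. We name the duplicates by changing the index $0$ in the $i$th position to $N+1$. These names have not yet been used. The outcome is
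\[
|\E\rho\beta_1\cdots\beta_d|^{2^d}\le\E\prod_{\omega\in\{0,1\}^d}\Cj^{|\omega|}\rho^\omega,
\]
where $\rho^\omega$ is obtained from $\rho$ by changing, in each $\xi_\mm$, the index $0$ to $N+1$ in all positions $i$ with $\omega_i=1$. If $\omega\ne0$, then $\rho^\omega$ is $\mathcal F_{N+1}$-measurable. Also $\E(\rho|\mathcal F_{N+1})=\Psi_{N+1}-\Psi_N$. By \eqref{mart}, the right-hand side is at most $3^{2^d}N_0^{-1/2}$. Therefore
\[
|\langle f-F,D\rangle|\le3K^dN_0^{-1/2^{d+1}}\qquad\text{for all }D\in\B(\bQ).
\]
Taking $D=\D_\bQ((f-F)/2)$ and a suitable $N_0\le(K/\alpha)^{O_d(1)}$ gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
Apply Proposition \ref{local} to $f$ and $\bR$ to get a function $f_1$, and then to $f_1$ and $\bQ$ to get a function $f_2$. Let $n$ be the larger of the two integers produced. Hypothesis (ii), applied to $(f-f_1)/2$, gives
\[
\|f-f_1\|_{L^2}^2\le\langle f-f_1,f\rangle\le2\delta.
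\]
Let $a=\|f_1-f_2\|_{L^2}$. Hypothesis (i), applied to $(f_1-f_2)/2$, gives
\[
a^2\le|\langle f_1-f_2,f\rangle|+|\langle f_1-f_2,f_1-f\rangle|\le2\delta+a\sqrt{2\delta}.
\]
Thus $a\le\frac{1+\sqrt5}2\sqrt{2\delta}$, and $\|f-f_2\|_{L^2}\le4\sqrt\delta$.

The functions $\re f_1$ and $\im f_1$ lie in $4^n\B(\bR)$. By Lemma \ref{product}, a product of at most $2n$ of their shifts lies in $(4^nK^{d_2})^{2n}\B(\bR)$. So $f_2$ is a constant of size at most $\exp((K/\alpha)^{O(1)})$ times a convex combination of dual functions along $\bQ$ with entries in $\B(\bR)$. By \eqref{test-bound} and Theorem \ref{main}, each of these is $(K,O(1))$-anti-uniform along $\bQ*\bR$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tz-cor}]
Let $\alpha=(\log\frac1\eps)^{-c}$, with $c$ small, so that $\eps\le\alpha\le1$. Put $s=d_1+d_2-1$ and $Q=Q_1+Q_2$. Suppose that $g$ is $1$-bounded and $\|g\|_{U^s_{\eps Q}}\le\eps$. Every element of $\eps Q$ lies in $\alpha Q$, so $\eps Q\preceq_{9^r}\alpha Q$ by Lemma \ref{absorb}. By \eqref{compare}, $\|g\|_{U^s_{\alpha Q}}=O(\eps^{1/2^s})$. Now apply Theorem \ref{effective} to the directions $\alpha Q_1,\alpha Q_2$, with $\delta=\max_ic_i(\alpha)$. If $c$ is small enough, the exponential factor is $\exp(O(\sqrt{\log(1/\eps)}))$, and \eqref{rate} follows. The proof for box norms is the same.
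\end{proof}

\section{Proof of the global control theorem}\label{global-sec}

If $f$ has large norm along many lists $\bQ_i$, then its dual functions along these lists correlate with one another, and Theorem \ref{main} finds joint structure in them. The difficulty is to pass this structure back to $f$. We can do so up to a factor that is structured of lower order along $\bQ_i$. After $d$ rounds, each using fresh indices, no such factor is left. The indices used form a tree.

Let $\mathcal T_1$ be a single vertex, and let $\mathcal T_k$ consist of a root joined to the roots of $d$ copies of $\mathcal T_{k-1}$. So $\mathcal T_k$ has $d^{k-1}$ leaves. Given a labelling $\tau$ of the vertices by elements of $I$, and a leaf $\ell$, put
\[
\bQ_{\tau,\ell}\coloneqq\bQ_{i_1}*\dots*\bQ_{i_k},
\]
where $i_1,\dots,i_k$ are the labels on the path from the root to $\ell$. (The operation $*$ is associative.)

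Say that a function is \emph{generated by $f$} if it is a convex combination of products of $O(1)$ shifts of $f$ and $\bar f$. This relation is transitive. By Lemma \ref{algebra}(ii), such a function inherits the anti-uniformity of $f$ along any list of length at least $2$.

The one-term list $(\{0\})$ is an identity for $*$, and its norm is the $L^2$ norm. Every $1$-bounded function is anti-uniform along it, and Theorem \ref{main} holds trivially for $\bR=(\{0\})$.

\begin{proposition}[Correlation with a product]\label{tree}
Let $d\ge2$ and $k\ge1$ be $O(1)$, and let $(\bQ_i)_{i\in I}$ be a finite non-empty family of lists of length $d$. Let $\bR$ be either $(\{0\})$ or a list of length at least $2$. Suppose that $f$ is anti-uniform along $\bR$ and that $\E_i\|f\|_{\bQ_i}$ is large. Then for a large proportion of the labellings $\tau$ of $\mathcal T_k$ there are functions $\Psi_\ell$, one for each leaf, such that
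\begin{itemize}
\item[(i)] $\Psi_\ell$ is generated by $f$ and is anti-uniform along $\bR*\bQ_{\tau,\ell}$;
\item[(ii)] $\langle f,\prod_\ell\Psi_\ell\rangle$ is large.
\end{itemize}
\end{proposition}

\begin{proof}
We induct on $k$. If $k=1$, take the labels $i$ for which $\|f\|_{\bQ_i}$ is large, let $\Psi=\D_{\bQ_i}f$, and apply Theorem \ref{main}.

Let $k\ge2$. A \emph{$t$-labelling} is a labelling of the root and of its first $t$ subtrees. We write $i$ for the label of the root, and $\bQ_i^{(t)}$ for the list $\bQ_i$ with its first $t$ entries deleted. We prove the following for $t=0,\dots,d$ in turn.

\medskip\noindent\emph{Claim.} For a large proportion of the $t$-labellings $\tau$ there are functions $\Psi_\ell$, indexed by the leaves of the first $t$ subtrees, which satisfy (i), are also anti-uniform along $\bQ_i$ and along $\bR*\bQ_i$, and whose product $\Phi$ is such that $\|f\bar\Phi\|_{\bQ_i^{(t)}}$ is large.

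\medskip
The case $t=0$, with $\Phi=1$, follows from the hypothesis. The case $t=d$ gives the proposition, since $\bQ_i^{(d)}$ is empty. Suppose that the claim holds for some $t<d$. For each $t$-labelling $\tau$ that it provides, put
\[
v=f\bar\Phi,\qquad u_\tau=\Phi\cdot\D_{\bQ_i^{(t)}}v,
\]
and put $u_\tau=0$ for the other $t$-labellings. The function $\D_{\bQ_i^{(t)}}v$ is a dual function along $\bQ_i$ whose entries are $v$ and $1$, and these are anti-uniform along $\bR$. By Theorem \ref{main} and Lemma \ref{algebra}(ii), $u_\tau$ is anti-uniform along both $\bQ_i$ and $\bR*\bQ_i$.

For the labellings provided by the claim, $u_\tau$ is generated by $f$, and $\langle f,u_\tau\rangle=\|v\|_{\bQ_i^{(t)}}^{2^{d-t}}$ is positive and large. Hence $\|\E_\tau u_\tau\|_{L^2}$ is large. The root label of a random $t$-labelling is uniform in $I$, so
\[
\|\E_\tau u_\tau\|_{L^2}^2\le\E_{\tau,\tau'}|\langle u_{\tau'},u_\tau\rangle|\le M\,\E_\tau\E_{j\in I}\|u_\tau\|_{\bQ_j}^{1/A}
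\]
for some $A=O(1)$. Thus $\E_j\|u_\tau\|_{\bQ_j}$ is large for a large proportion of $\tau$.

Fix such a $\tau$, and apply the case $k-1$ of the proposition to the function $u_\tau$ and the list $\bR*\bQ_i$. For a large proportion of the labellings of the $(t+1)$st subtree, we obtain functions $\Psi_\ell$ for the leaves of that subtree, whose product $\Psi$ has large inner product with $u_\tau$. They satisfy (i). Being generated by $u_\tau$, they are also anti-uniform along $\bQ_i$ and $\bR*\bQ_i$.

By \eqref{rec}, $\D_{\bQ_i^{(t)}}v=\E_hc_hT^hv$, where the $c_h$ are dual functions along $\bQ_i^{(t+1)}$ with $1$-bounded entries. So there is an $h$ for which
\[
\int_X\Phi\bar\Psi\,c_h\,T^hv\,d\mu=\int_Xf\,\overline{\Phi'}\;T^{-h}c_h\,d\mu,\qquad\Phi'\coloneqq\Phi\cdot T^{-h}(\bar\Phi\Psi),
\]
is large. It follows that $\|f\overline{\Phi'}\|_{\bQ_i^{(t+1)}}$ is large. Replace $\Psi_\ell$ by $\Psi_\ell\,T^{-h}\overline{\Psi_\ell}$ at each old leaf, and by $T^{-h}\Psi_\ell$ at each new leaf. The product of the resulting functions is $\Phi'$, and by Lemma \ref{algebra}(ii) they have all the required properties. This proves the claim for $t+1$.
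\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Apply Proposition \ref{tree} with $M=K$ and $\bR=(\{0\})$. Its conclusion holds for a proportion at least $(\delta/K)^{C_0}$ of the labellings, where $C_0=C_0(d,k)$. For a random labelling, the labels along each path from the root to a leaf are uniform in $I^k$. So \eqref{fill} fails on some path for a proportion at most $d^{k-1}(\delta/K)^C$ of the labellings. If $C$ is large enough, there is a labelling for which the conclusion of the proposition holds and \eqref{fill} holds on every path.

Now increase $M$ to $KK'$. By \eqref{compare}, each $\Psi_\ell$ is anti-uniform along $\bL$. By Lemma \ref{algebra}(ii), so is $\prod_\ell\Psi_\ell$. This product has large inner product with $f$, and hence $\|f\|_\bL\ge(\delta/KK')^{O_{d,k}(1)}$.
\end{proof}

The implication \eqref{star} follows in the same way, with $k=M=2$. For each labelling $(i,j_1,\dots,j_d)$ given by Proposition \ref{tree}, use the subgroup $L=\bigcap_t(H_i+H_{j_t})$, which satisfies $L\preceq_1H_i+H_{j_t}$ for every $t$.

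\section{Averages over short progressions}\label{app-sec}

We prove Corollary \ref{app}. Each $Q_n$ is $3$-regular, and $G$ is $1$-regular. For $1\le n,m\le H$, put $j(n,m)=\max(n,m)/\gcd(n,m)$.

If $|a|,|b|\le H$, then $|na+mb|\le2N$. Each residue class modulo $N$ contains at most five integers in this range, and each integer has at most $1+2H/j(n,m)$ representations as $na+mb$. Since $(2H+1)^2\ge N$, we get
\[
N\max_tp_{Q_n+Q_m}(t)\le5+\frac{10H}{j(n,m)}.
\]
So for any $B\ge1$ we have $G\preceq_{5+10B}Q_n+Q_m$ unless $j(n,m)\le H/B$.

For a given value of $j$, there are at most $2j$ choices for the pair $(n,m)/\gcd(n,m)$ and at most $H/j$ choices for $\gcd(n,m)$. The proportion of pairs with $j(n,m)\le H/B$ is therefore at most $2/B$. The corollary now follows from the uniformity case of Theorem \ref{global}, with $k=2$, $K=3$, $\bL=G^{[2d-1]}$, $B=2(3/\delta)^C$ and $K'=5+10B$.\qed

\end{document}
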